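\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{co}{Corollary}

\title[Stability of volume under projections]{Optimal stability of volume with respect to projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An origin-symmetric convex body $K$ in $\R^n$ is determined by the volumes $P_K(E)$ of its projections to $k$-dimensional subspaces $E$. We find the exact order of the error in the volume of $K$ caused by a uniform error in these data. For origin-symmetric convex bodies $K,L$ in the unit ball and every $1\le k\le n-1$,
$$|\vol_n(K)-\vol_n(L)|\le C(n)\max_E|P_K(E)-P_L(E)|^{\frac2{k+1}},$$
and the exponent cannot be increased. For hyperplane projections it equals $2/n$, so the linear estimate known for projection bodies does not extend to all symmetric bodies, already in $\R^3$.

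The main tool is an approximate Crofton formula for mixed volumes, with error $\delta$ and a signed measure whose total variation has the optimal order $\delta^{-(k-1)/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le k\le n-1$, and let $G(n,k)$ be the Grassmannian of $k$-dimensional subspaces of $\R^n$. The $k$-th projection function of a compact convex set $K$ is
$$P_K(E)=\vol_k(K|E),\qquad E\in G(n,k),$$
where $K|E$ is the orthogonal projection. By Aleksandrov's theorem \cite{A}, \cite[Theorem 3.3.6]{G}, this function determines an origin-symmetric convex body, and hence its volume. The stability problem for volume asks for the largest exponent $\alpha$ such that
\begin{equation}\label{question}
|\vol_n(K)-\vol_n(L)|\le C\,\|P_K-P_L\|_\infty^{\alpha}
\end{equation}
for all origin-symmetric convex bodies $K,L$ in the Euclidean unit ball $B$, with $C$ depending only on $n$.

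One source of such estimates is volume comparison. Shephard \cite{Sh} asked whether $P_K\le P_L$, with $k=n-1$, forces $\vol_n(K)\le\vol_n(L)$. Petty \cite{P} and Schneider \cite{S1} showed that it does if $L$ is a projection body, but not in general when $n\ge3$; for smaller $k$ see \cite{GZ}. Koldobsky \cite{K1} proved that the affirmative part is linearly stable, which gives (\ref{question}) with $\alpha=1$ for projection bodies. He also showed that for central hyperplane sections in dimensions $n\le4$ a linear estimate holds for all origin-symmetric convex bodies. Further volume difference inequalities appear in \cite{K2}, \cite{GK}.

For arbitrary symmetric bodies, the known estimates come from the work of Campi \cite{C}, Bourgain and Lindenstrauss \cite{BL}, Hug and Schneider \cite{HS} and Kiderlen \cite{Ki} on the stability of Aleksandrov's theorem. There the support function is smoothed and the cosine transform is inverted in $L_2$ by spherical harmonics. For $k=n-1$ the argument of \cite{BL} yields every $\alpha<2/(n+4)$. Kiderlen's observation that support functions have Sobolev regularity of every order below $3/2$ raises this to every $\alpha<2/(n+1)$. To our knowledge, the best exponent in (\ref{question}) was not known for any $k\ge2$, nor was it known whether a linear estimate holds.

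\medbreak
We solve this problem for all $n$ and $k$. The best exponent is
$$\alpha=\frac2{k+1},$$
and it is attained; see Theorems \ref{stab} and \ref{sharp}. In particular it does not depend on the ambient dimension, it equals $2/n$ for hyperplane projections, and the estimate is linear only for $k=1$. The same exponent is optimal for every intrinsic volume of order greater than $k$. There is also a version with no normalization of the bodies (Corollary \ref{rel}): for $0<\e\le1$,
$$P_K\le P_L\le(1+\e)P_K\quad\Longrightarrow\quad
\Big|\frac{\vol_n(K)}{\vol_n(L)}-1\Big|\le C(n)\,\e^{\frac2{k+1}}.$$
This is the exact order by which volume comparison can fail for bodies with nearly equal projections.

The upper estimates follow from Theorem \ref{crofton}. It represents a mixed volume $V(K[k],M_1,\dots,M_{n-k})$ with symmetric $M_i$, up to an error $\delta$, as the integral of $P_K$ against a signed measure of total variation $O(\delta^{-(k-1)/2})$. As in \cite{K1}, stability is then obtained by integrating $P_K-P_L$ against the measure and bounding its mass. For $k=n-1$ we get the sharp quantitative form of Schneider's theorem \cite{S1} that generalized zonoids are dense among symmetric bodies (Corollary \ref{zon}).

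To construct the measure we localize to ellipsoids adapted to the bodies $M_i$, and invert the cosine transform on each ellipsoid after a linear change of variables. Several known ideas are used. Mixed volumes are written as integrals of mixed discriminants, following Gromov \cite{Gr}. The ellipsoids come from the logarithmic Laplace transform, whose use in convexity is developed in \cite{Kl} and \cite{BE}. They play the role of the Macbeath regions in \cite{BaL} and \cite{AFM}, and we count them by a variant of Dudley's device \cite{D} of passing to a parallel body.

\section{Approximate Crofton formulas for mixed volumes}

We put $m=n-k$. The letters $C,c$ denote positive constants depending only on $n$, and $C_j$ may also depend on $j$. We write $\kappa_j$ for the volume of the unit ball in $\R^j$, and $\|\mu\|$ for the total variation of a measure. The standard facts recalled below can be found in \cite{S2}.

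We denote the mixed volume by $V(K_1,\dots,K_n)$ and the mixed discriminant of symmetric matrices by $D(S_1,\dots,S_n)$; the symbol $[j]$ means that an argument is repeated $j$ times. The mixed discriminant is non-negative on positive semidefinite matrices, and
$$D(TS_1T^*,\dots,TS_nT^*)=(\det T)^2D(S_1,\dots,S_n).$$
When $u\in S^{n-1}$ is given, $D'$ is the mixed discriminant of the restrictions of quadratic forms to $u^\perp$. Thus
$$D'(S_1,\dots,S_{n-1})=nD(S_1,\dots,S_{n-1},u\otimes u).$$

We call $K$ \emph{smooth} if its support function $h_K$ is infinitely differentiable outside the origin. Smooth sets are dense in the Hausdorff metric. Functions on $S^{n-1}$ are extended to be homogeneous of degree one. Smooth functions are differences of support functions, so they can be inserted in mixed volumes, and
\begin{equation}\label{mixed}
V(f_1,\dots,f_n)=\frac1n\int_{S^{n-1}}f_1\,D'(\nabla^2f_2,\dots,\nabla^2f_n)\,du .
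\end{equation}

There is $N=N(n)$ such that every even $f\in C^N(S^{n-1})$ has the form
$$f(x)=\frac12\int_{S^{n-1}}|(x,v)|\,\rho_f(v)\,dv$$
with a unique even continuous $\rho_f$; see \cite[Section 3.5]{S2}. By the closed graph theorem, $\|\rho_f\|_\infty\le C\|f\|_{C^N}$. The formula for mixed volumes with zonoids \cite[Section 5.3]{S2} and multilinearity give, for smooth even $f_1,\dots,f_m$,
\begin{multline}\label{smoothcrofton}
V(K[k],f_1,\dots,f_m)\\
=\frac{k!}{n!}\int_{(S^{n-1})^m}|v_1\wedge\dots\wedge v_m|\,P_K(\{v_1,\dots,v_m\}^\perp)\prod_{j=1}^m\rho_{f_j}(v_j)\,dv_j .
\end{multline}
The right-hand side has the form $\int P_K\,d\nu$, where $\nu$ is a signed measure on $G(n,k)$ with $\|\nu\|\le C\prod\|f_j\|_{C^N}$.

If $T$ is an invertible linear map, then $h_{TK}=h_K\circ T^*$. Restricting this identity to $E$, we get
\begin{equation}\label{linear}
P_{TK}(E)=J(E)\,P_K(T^*E),
\end{equation}
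where $J(E)$ is the Jacobian of $T^*$ on $E$. It is at most the product of the $k$ largest singular values of $T$.

We begin with an algebraic identity.

\begin{lemma}\label{algebra}
Let $u\in S^{n-1}$, let $G,S$ be symmetric matrices with $Gu=0$, and put $\sigma=(Su,u)$ and $b=Su-\sigma u$. Then
\begin{multline}\label{schur}
\frac nm\,D(G[k],S[m])=\sigma D'(G[k],S[m-1])\\
-(m-1)D'(G[k],S[m-2],b\otimes b),
\end{multline}
where the last term is absent if $m=1$. If $G$ and $S$ are positive semidefinite, then
\begin{equation}\label{schur2}
D(G[k],S[m])\le m\sigma D(G[k],S[m-1],I).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $\sigma\ne0$. Then $\det(tG+S)$ equals $\sigma$ times the determinant of $tG+S-\sigma^{-1}b\otimes b$ on $u^\perp$. Compare the coefficients of $t^k$, and use that a mixed discriminant vanishes when a rank one matrix is repeated. This gives (\ref{schur}). For (\ref{schur2}), discard the last term in (\ref{schur}) and use $u\otimes u\le I$.
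\end{proof}

Smooth even valuations have Crofton formulas; see \cite{AB}. We need a special case with a uniform bound, and prove it directly.

\begin{lemma}\label{local}
Let $\chi$ be a smooth function on $\R^n$ supported in $aB$, and let $S$ be a smooth function on $\R^n$ with values in symmetric matrices. Suppose that, on the support of $\chi$, the derivatives of $\chi$ and $S$ of orders $0,\dots,N$ are bounded by $a$. For smooth $K$ put
$$\phi(K)=\int_{\R^n}\chi(z)\,D(\nabla^2h_K(z)[k],S(z)[m])\,dz .$$
There is a signed measure $\nu$ on $G(n,k)$, with $\|\nu\|\le C(n,a)$, such that for all smooth $K$
$$\frac{\phi(K)+\phi(-K)}2=\int P_K\,d\nu .$$
\end{lemma}

\begin{proof}
Fix a basis $\{Q_l\}$ of the space of symmetric matrices, and let $q_l(x)=(Q_lx,x)/(2|x|)$. If $Q=\sum c_lQ_l$ satisfies $Qu=0$, then the Hessian of $(Qx,x)/(2|x|)$ at the unit vector $u$ is $Q$. In other words,
\begin{equation}\label{expand}
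Q=\sum_l c_l\,\nabla^2q_l(u).
\end{equation}

Write $z=tu$. Then $\nabla^2h_K(z)=t^{-1}\nabla^2h_K(u)$, and this matrix annihilates $u$. Apply (\ref{schur}), and expand by (\ref{expand}) the matrices $b\otimes b$ and $(I-u\otimes u)S(z)(I-u\otimes u)$. We get
\begin{multline*}
D(\nabla^2h_K(z)[k],S(z)[m])\\
=t^{-k}\sum_{\ell}\pi_\ell(u,S(z))\,D'\big(\nabla^2h_K(u)[k],\nabla^2q_{l_1}(u),\dots,\nabla^2q_{l_{m-1}}(u)\big),
\end{multline*}
where $\ell=(l_1,\dots,l_{m-1})$ and the $\pi_\ell$ are fixed polynomials. By polar coordinates and (\ref{mixed}),
$$\phi(K)=\sum_\ell V(K[k],f_\ell,q_{l_1},\dots,q_{l_{m-1}}),$$
where
$$f_\ell(u)=n\int_0^at^{m-1}\chi(tu)\,\pi_\ell(u,S(tu))\,dt,\qquad u\in S^{n-1}.$$
Since $m\ge1$, we have $\|f_\ell\|_{C^N}\le C(n,a)$. The functions $q_l$ are even, so averaging over $K$ and $-K$ replaces each $f_\ell$ by its even part. Now apply (\ref{smoothcrofton}).
\end{proof}

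Let $M\subset B$ be an origin-symmetric convex body. Define
$$\Lambda(y)=\log\int_Me^{(x,y)}\,dx,\qquad H(y)=\nabla^2\Lambda(y).$$
The vector $\nabla\Lambda(y)\in M$ and the positive definite matrix $H(y)\le I$ are the mean and the covariance of the log-concave probability measure on $M$ with density $e^{(x,y)-\Lambda(y)}$. Put $\langle y\rangle=(1+|y|^2)^{1/2}$ and
$$A(y)=H(y)+\langle y\rangle^{-2}I,\qquad \|v\|_y=(A(y)v,v)^{1/2},$$
$$U(p,r)=\{y:\ \|y-p\|_p<r\}.$$
The next lemma collects known properties of $\Lambda$; see \cite{BE} for sharper constants.

\begin{lemma}\label{laplace}
{\rm(a)} For $j\ge2$,
$$|d^j\Lambda(y)(v_1,\dots,v_j)|\le C_j\prod_{i=1}^j(H(y)v_i,v_i)^{1/2}.$$

{\rm(b)} $(H(y)y,y)\le C$. Consequently $\|y\|_y\le C$.

{\rm(c)} There is $r=r(n)\in(0,1/4]$ such that $\frac12A(p)\le A(y)\le2A(p)$ for all $y\in U(p,r)$.
\end{lemma}

\begin{proof}
(a) The derivative $d^j\Lambda(y)(v,\dots,v)$ is the $j$-th cumulant of a log-concave random variable with variance $(H(y)v,v)$. By Borell's lemma \cite[Appendix III]{MS}, the $i$-th central moment of such a variable is at most $C_i$ times the $i$-th power of its standard deviation. This proves (a) for equal vectors, and polarization gives the general case.

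(b) Let $Y(x)=h_M(y)-(x,y)$ for $x\in M$, and let $w$ be the volume of $\{Y\le1\}$. A homothety centered at a point where $Y=0$ shows that $\{Y\le j\}$ has volume at most $j^nw$ for $j\ge1$. Therefore
$$(H(y)y,y)\le\frac{\int_MY^2e^{-Y}}{\int_Me^{-Y}}\le\frac{\sum_{j\ge1}j^{n+2}e^{1-j}w}{w/e}\le C.$$

(c) Let $y\in U(p,r)$, $y\ne p$, and put $\lambda_v(t)=(H(p+t(y-p))v,v)$. By (a), $|\lambda_v'|\le C\lambda_{y-p}^{1/2}\lambda_v$. Taking $v=y-p$, we see that $\lambda_{y-p}^{-1/2}$ has a bounded derivative. Since $\lambda_{y-p}(0)\le r^2$, it follows for small $r$ that $\lambda_{y-p}^{1/2}\le2r$ on $[0,1]$. Hence $|(\log\lambda_v)'|\le2Cr\le\log2$ for all $v\ne0$, if $r$ is small enough. Finally, $|y-p|\le\langle p\rangle/4$, so $\langle y\rangle^2/\langle p\rangle^2\in[1/2,2]$.
\end{proof}

If $F$ is strictly convex on $\R^n$ and smooth outside the origin, then $\nabla F$ is injective there. So for Borel sets $\Omega\subset\R^n\setminus\{0\}$,
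\begin{equation}\label{gradient}
\int_\Omega\det\nabla^2F=\vol_n(\nabla F(\Omega)).
\end{equation}
We use this formula three times.

\begin{lemma}\label{integral}
Let $K\subset B$ be smooth, and let
$$w_K(y)=D(\nabla^2h_K(y)[k],H(y)[m])\ge0.$$
Then for every $R>0$
$$\int_{\R^n}w_K=V(K[k],M[m]),\qquad\int_{|y|\ge R}w_K\le\frac CR.$$
\end{lemma}

\begin{proof}
Let $t>0$ and $F=th_K+\Lambda$. All subgradients of $F$ lie in $tK+M$. Every interior point $x$ of $tK+M$ is a subgradient, because $F(y)-(x,y)\to\infty$ as $|y|\to\infty$. By strict convexity, different points have disjoint subdifferentials, and $\partial F(0)=tK$. So (\ref{gradient}) gives
$$\int_{\R^n}\det(t\nabla^2h_K+H)=\vol_n(tK+M)-t^n\vol_n(K).$$
The integrand is a polynomial in $t$ with non-negative coefficients. Comparing the coefficients of $t^k$ proves the first formula.

Now let $t/2\le|y|\le t$ and $u=y/|y|$. By Lemma \ref{laplace}(b), $(H(y)u,u)\le C/t^2$. Hence (\ref{schur2}) implies
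$$w_K\le\frac Ct\,D(\nabla^2h_K[k],H[m-1],I/t)\le\frac Ct\,\det(\nabla^2h_K+H+I/t).$$
The gradient of $h_K+\Lambda+|y|^2/(2t)$ maps this shell into $K+M+B\subset3B$. By (\ref{gradient}), the integral of $w_K$ over the shell is at most $C/t$. Sum over $t=2R,4R,\dots$
\end{proof}

Denote the eigenvalues of $A(y)^{1/2}$ by $s_1(y)\ge\dots\ge s_n(y)$. The following estimate produces the exponent in our results.

\begin{lemma}\label{count}
If $k\ge2$ and $R\ge1$, then
$$\int_{|y|\le R}(s_1\cdots s_m)(s_1\cdots s_n)\,dy\le CR^{\frac{k-1}2}.$$
\end{lemma}

\begin{proof}
Let $t\ge2$, and consider the set where $t/2\le\langle y\rangle\le t$. On this set $s_n\le C/t$. For $|y|\ge1$ this follows from $s_n|y|\le\|y\|_y\le C$, and for $|y|\le1$ from $A\le2I$. Put $a_j=s_j^2+1/t$. Then
$$s_j^2\le a_j,\qquad s_j\le\sqrt t\,a_j,\qquad s_n\le Ca_n .$$
We use the first inequality for $j\le m$, the second for the $k-1$ indices $m<j<n$, and the third for $j=n$. Since $A\le H+4I/t$, we obtain
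$$(s_1\cdots s_m)(s_1\cdots s_n)\le Ct^{\frac{k-1}2}a_1\cdots a_n\le Ct^{\frac{k-1}2}\det(H+5I/t).$$
By (\ref{gradient}), the integral of the last determinant over $|y|\le t$ is at most $\vol_n(M+5B)\le C$. It remains to sum over $t=2,4,\dots$ with $t\le4R$.
\end{proof}

\begin{theorem}\label{crofton}
Let $M_1,\dots,M_m\subset B$ be origin-symmetric convex bodies, and let $0<\delta\le1$. There is a signed measure $\mu$ on $G(n,k)$ with
$$\|\mu\|\le C\delta^{-\frac{k-1}2}$$
such that for every compact convex set $K\subset B$
\begin{equation}\label{approx}
\Big|V(K[k],M_1,\dots,M_m)-\int_{G(n,k)}P_K\,d\mu\Big|\le\delta .
\end{equation}
\end{theorem}

\begin{proof}
If $k=1$, the mixed area measure of $M_1,\dots,M_{n-1}$ is even and has mass at most $n\kappa_n$. The mixed volume is then exactly the integral of the width of $K$ against a measure of bounded mass.

Let $k\ge2$. By polarization and scaling, it suffices to treat the case $M_1=\dots=M_m=M$, with error $C\delta$ in place of $\delta$. The measure will not depend on $K$, so by continuity we may assume that $K$ is smooth.

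We first construct a partition of unity, as is usual for slowly varying metrics \cite[Section 1.4]{H}. Take $r$ from Lemma \ref{laplace}(c) and a maximal family of points $p_i$ for which the ellipsoids $U(p_i,r/10)$ are disjoint. Every bounded set contains finitely many $p_i$.

For any $y$, the ellipsoid $U(y,r/10)$ meets some $U(p_i,r/10)$. Then $A(p_i)\le4A(y)$, so $\|y-p_i\|_{p_i}<3r/10$. Thus the ellipsoids $U(p_i,r/2)$ cover $\R^n$. If $y\in U(p_i,r)$, then $U(p_i,r/10)$ is contained in $U(y,2r)$ and has comparable volume. So each point belongs to at most $C$ of the sets $U(p_i,r)$.

Fix a smooth function $\theta\ge0$ equal to one on $[0,1/4]$ and to zero on $[1/2,\infty)$. Put
$$\theta_i(y)=\theta\big(\|y-p_i\|_{p_i}^2/r^2\big),\qquad\chi_i=\theta_i\Big/\sum_j\theta_j .$$
Then $\sum\chi_i=1$, and $\chi_i$ is supported in $U(p_i,r)$. The norms $\|\cdot\|_{p_i}$ and $\|\cdot\|_{p_j}$ are equivalent within a factor of $2$ whenever $U(p_i,r)$ meets $U(p_j,r)$. Hence the derivatives of $\chi_i$ of order $j$ are bounded by $C_j$ with respect to the norm $\|\cdot\|_{p_i}$.

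Let $\phi_i(K)=\frac12\int\chi_i\,(w_K+w_{-K})$. Since $M$ is symmetric, Lemma \ref{integral} gives $\sum_i\phi_i(K)=V(K[k],M[m])$. Put $R=1/\delta$. If $|p_i|>R$, then $\chi_i$ vanishes on $|y|\le R/2$, because $|y-p_i|\le\langle p_i\rangle/4$ on its support. By the second part of Lemma \ref{integral},
\begin{equation}\label{tail}
0\le V(K[k],M[m])-\sum_{|p_i|\le R}\phi_i(K)\le C\delta .
\end{equation}

We now find a Crofton formula for each $\phi_i$. Let $T=A(p_i)^{-1/2}$, and substitute $y=Tz$. Since $\nabla^2h_{TK}(z)=T\,\nabla^2h_K(Tz)\,T$, we have
$$\int\chi_i\,w_K=\frac1{\det T}\int\chi_i(Tz)\,D\big(\nabla^2h_{TK}(z)[k],S(z)[m]\big)\,dz,$$
where $S=\nabla^2(\Lambda\circ T)$. The function $\chi_i\circ T$ is supported in the ball of radius $r$ about $T^{-1}p_i$, and $|T^{-1}p_i|=\|p_i\|_{p_i}\le C$. Its derivatives of order $j$ are bounded by $C_j$. On its support the same is true for $S$, by parts (a) and (c) of Lemma \ref{laplace}. So Lemma \ref{local} applies with $a=C$, and
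$$\phi_i(K)=(s_1\cdots s_n)(p_i)\int P_{TK}\,d\nu_i,\qquad\|\nu_i\|\le C.$$
The $k$ largest singular values of $T$ are $1/s_{m+1}(p_i),\dots,1/s_n(p_i)$. By (\ref{linear}), there is a signed measure $\mu_i$ with
$$\phi_i(K)=\int P_K\,d\mu_i,\qquad\|\mu_i\|\le C\,(s_1\cdots s_m)(p_i).$$

Put $\mu=\sum_{|p_i|\le R}\mu_i$. By (\ref{tail}), it only remains to estimate $\|\mu\|$. The ellipsoid $U(p_i,r/10)$ has volume $c/(s_1\cdots s_n)(p_i)$. On it, each $s_j$ differs from $s_j(p_i)$ by a factor of at most $\sqrt2$. For $|p_i|\le R$ these ellipsoids are disjoint subsets of $2RB$. Therefore, by Lemma \ref{count},
$$\|\mu\|\le C\int_{|y|\le2R}(s_1\cdots s_m)(s_1\cdots s_n)\,dy\le C\delta^{-\frac{k-1}2}.\qedhere$$
\end{proof}

Take $k=n-1$ and $K=B\cap u^\perp$, where $u\in S^{n-1}$. Then $V(K[n-1],M)=\frac2n\kappa_{n-1}h_M(u)$ and $P_K(\xi^\perp)=\kappa_{n-1}|(u,\xi)|$. This gives

\begin{co}\label{zon}
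For every origin-symmetric convex body $M\subset B$ and every $0<\delta\le1$, there is a signed measure $\mu$ on $S^{n-1}$ with $\|\mu\|\le C\delta^{-(n-2)/2}$ and
$$\Big|h_M(u)-\int_{S^{n-1}}|(u,\xi)|\,d\mu(\xi)\Big|\le\delta,\qquad\forall u\in S^{n-1}.$$
\end{co}

\section{Stability and sharpness for projections}

The $d$-th intrinsic volume $V_d(K)$ is a constant multiple of the mixed volume $V(K[d],B[n-d])$, and $V_n=\vol_n$.

\begin{theorem}\label{stab}
Let $1\le k<d\le n$, and let $K,L\subset B$ be origin-symmetric convex bodies in $\R^n$. If
$$|P_K(E)-P_L(E)|\le\e,\qquad\forall E\in G(n,k),$$
then
$$|V_d(K)-V_d(L)|\le C\e^{\frac2{k+1}}.$$
\end{theorem}

\begin{proof}
We may assume that $0<\e\le1$. Apply (\ref{approx}) to $K$ and to $L$ with the same measure. For all origin-symmetric convex bodies $M_1,\dots,M_m\subset B$ we get
\begin{equation}\label{eta}
|V(K[k],M_1,\dots,M_m)-V(L[k],M_1,\dots,M_m)|\le\eta,
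\end{equation}
where $\eta=2\delta+C\e\,\delta^{-(k-1)/2}$. The choice $\delta=\e^{2/(k+1)}$ gives $\eta\le C\e^{2/(k+1)}$.

Let $v_j=V(K[j],L[d-j],B[n-d])$ for $0\le j\le d$. Taking each $M_i$ in (\ref{eta}) to be $K$, $L$ or $B$, we obtain
$$|v_{j+k}-v_j|\le\eta,\qquad0\le j\le d-k .$$
Write $d=qk+i$ with $0\le i<k$. Then $v_d\ge v_i-q\eta$. The sequence $(v_j)$ is log-concave by the Aleksandrov--Fenchel inequality, so
$$v_i\ge\min(v_0,v_k)\ge v_0-\eta .$$
Thus $v_d\ge v_0-(n+1)\eta$. The same argument with $K$ and $L$ exchanged gives
\begin{equation}\label{final}
|v_d-v_0|\le(n+1)\eta .
\end{equation}
This is the desired estimate.
\end{proof}

Relative errors require no normalization of the bodies.

\begin{co}\label{rel}
Let $0<\e\le1$, and let $K,L$ be origin-symmetric convex bodies in $\R^n$ with $P_K\le P_L\le(1+\e)P_K$ on $G(n,k)$. Then
$$|\vol_n(K)-\vol_n(L)|\le C\e^{\frac2{k+1}}\,\vol_n(L).$$
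\end{co}

\begin{proof}
By (\ref{linear}), the statement is invariant under linear maps. By John's theorem we may assume that $B\subset L\subset\sqrt nB$. Then $c\le P_K\le C$ and $\|P_K-P_L\|_\infty\le C\e$.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the semiaxes of the John ellipsoid of $K$. The bounds on $P_K$ give $\lambda_1\cdots\lambda_k\le C$ and $\lambda_2\cdots\lambda_{k+1}\ge c$. The first inequality implies $\lambda_{k+1}\le C$, and the two together imply $\lambda_1\le C\lambda_{k+1}$. Hence $K\subset CB$, and Theorem \ref{stab} applies after a dilation.
\end{proof}

We turn to lower estimates. For $k=1$, dilates of one body show that the exponent cannot exceed one. For $k\ge2$ we bend the generators of a double cone in two different ways.

\begin{theorem}\label{sharp}
Let $2\le k<d\le n$. For every sufficiently small $\tau>0$ there are origin-symmetric convex bodies of revolution $K,L$, containing $B/3$ and contained in $B$, such that
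$$\|P_K-P_L\|_\infty\le C\tau^{\frac{k+1}2},\qquad V_d(K)-V_d(L)\ge c\tau .$$
\end{theorem}

\begin{proof}
For a non-decreasing function $\sigma:[0,1]\to[1,2]$, let
$$K_\sigma=\Big\{(x,t)\in\R^{n-1}\times\R:\ |x|\le1,\ |t|\le\int_{|x|}^1\sigma(\rho)\,d\rho\Big\}.$$
This is an origin-symmetric convex body, and $B/\sqrt2\subset K_\sigma\subset2B$. We construct $K$ and $L$ in this family and shrink them by the factor $2$ at the end.

The support function of $K_\sigma$ at $(y,s)$ is a function of $|y|$ and $|s|$ which does not depend on $n$. Let $E\in G(n,k)$, let $a$ be the length of the projection of $e_n$ to $E$, and let $b=\sqrt{1-a^2}$. Comparing support functions, we see that $K_\sigma|E$ is congruent to the projection of the corresponding body in $\R^{k+1}$ along the vector $(a,0,\dots,0,b)$. The boundary of that body consists of two graphs, with vector area elements $(\sigma(|x|)x/|x|,\pm1)\,dx$. By Cauchy's projection formula,
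\begin{equation}\label{cone}
P_{K_\sigma}(E)=\int_0^1\Psi_a(\sigma(\rho))\,\rho^{k-1}d\rho,
\end{equation}
where
$$\Psi_a(s)=\int_{S^{k-1}}|as\,\omega_1-b|\,d\omega .$$

Put $\gamma=(k+1)/2$, and let $l$ be the integer with $l<\gamma\le l+1$. We claim that there are polynomials $Q_a$ of degree at most $l$ such that, uniformly in $a$,
\begin{equation}\label{taylor}
|\Psi_a(1+x)-Q_a(x)|\le Cx^\gamma,\qquad0\le x\le1 .
\end{equation}
If $b\ge2a$, then $\Psi_a$ is constant on $[1,2]$. Otherwise $b/a<2$, and
$$\Psi_a(s)=as\,\Phi\Big(\frac b{as}\Big),\qquad\Phi(x)=\int_{S^{k-1}}|\omega_1-x|\,d\omega .$$
The function $\Phi$ is continuously differentiable. Its second derivative is a constant multiple of $(1-x^2)^{(k-3)/2}$ on $(-1,1)$ and vanishes for $|x|>1$. So $\Phi^{(l)}$ is H\"older continuous of order $\gamma-l$. The same holds for $\Psi_a^{(l)}$ on $[1,2]$, with a uniform constant, and (\ref{taylor}) follows from Taylor's formula.

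For a probability measure $\nu$ on $[0,1]$, denote its distribution function by $F_\nu$ and its quantile function by $q_\nu$. For $0<\tau\le1$ put
$$\sigma_\nu(\rho)=1+\tau q_\nu(\rho^k).$$
Formula (\ref{cone}) becomes
$$P_{K_{\sigma_\nu}}(E)=\frac1k\int_0^1\Psi_a(1+\tau x)\,d\nu(x).$$
By (\ref{taylor}), if $\nu_0$ and $\nu_1$ have the same moments up to order $l$, then the projection functions of the corresponding bodies differ by at most $C\tau^\gamma$.

Next we compute the intrinsic volumes. We have
$$V_d(K_\sigma)=\int_0^1\Theta(\sigma(\rho))\,\rho^{d-1}d\rho,$$
where $\Theta$ is continuously differentiable and $\Theta'(1)>0$. Indeed, for $d=n$ Fubini's theorem gives $\Theta(s)=2\kappa_{n-1}s$. For $d<n$ we use Kubota's formula and (\ref{cone}) with $d$ in place of $k$. Then $\Theta$ is a positive multiple of an average of the functions $\Psi_a$. These have continuous, uniformly bounded derivatives, and $\Psi_a'(1)\ge0$ with strict inequality for $a>b$.

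Consequently, as $\tau\to0$,
$$V_d(K_{\sigma_\nu})=\frac{\Theta(1)}d+\tau\,\Theta'(1)\,W(\nu)+o(\tau),$$
where
$$W(\nu)=\int_0^1q_\nu(\rho^k)\,\rho^{d-1}d\rho=\frac1d\int_0^1\big(1-F_\nu(x)^{d/k}\big)\,dx .$$
Since $d>k$, the functional $W$ is strictly concave in $\nu$.

Take two distinct probability measures on $[0,1]$ with the same moments up to order $l$. For example, take Lebesgue measure and its perturbation by a small multiple of the Legendre polynomial of degree $l+1$ on $[0,1]$. All measures on the segment joining them share these moments, and $W$ is not constant on this segment. Choose $\nu_0,\nu_1$ on it with $W(\nu_0)>W(\nu_1)$. The bodies $K=\frac12K_{\sigma_{\nu_0}}$ and $L=\frac12K_{\sigma_{\nu_1}}$ have the required properties.
\end{proof}

Take $d=n$ in Theorem \ref{sharp} and replace $L$ by $(1+C\tau^\gamma)L$ with a suitable constant. Since $\gamma>1$, for small $\tau$ we obtain bodies with
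$$P_K\le P_L\le(1+C\tau^{\gamma})P_K,\qquad\vol_n(K)\ge(1+c\tau)\vol_n(L).$$
So Corollary \ref{rel} is sharp, and its order is attained by counterexamples to Shephard's problem. The bounds on the measures in Section 2 are sharp as well.

\begin{co}
Let $k\ge2$, and let $\delta>0$ be sufficiently small. There are origin-symmetric convex bodies $M_1,\dots,M_m\subset B$ for which every measure satisfying {\rm(\ref{approx})} for all compact convex $K\subset B$ has $\|\mu\|\ge c\delta^{-(k-1)/2}$. Likewise, for $n\ge3$ the order $\delta^{-(n-2)/2}$ in Corollary \ref{zon} is optimal.
\end{co}

\begin{proof}
Suppose that for all $M_1,\dots,M_m$ the inequality (\ref{approx}) can be achieved with $\|\mu\|\le Z$. Then (\ref{eta}) and (\ref{final}) hold with $\eta=2\delta+Z\e$. For the bodies of Theorem \ref{sharp} with $d=n$, this gives
$$c\tau\le(n+1)\big(2\delta+CZ\tau^{\frac{k+1}2}\big).$$
Taking $\tau$ to be a large constant multiple of $\delta$, we get $Z\ge c\delta^{-(k-1)/2}$.

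For the last statement, integrate the inequality of Corollary \ref{zon} against the surface area measure of $K\subset B$. By Cauchy's formula we obtain (\ref{approx}) for $k=n-1$, with error $\kappa_n\delta$ and a measure of total variation at most $\frac2n\|\mu\|$. Now the first statement applies.
\end{proof}

\end{document}
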